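\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Embedding all Riemann surfaces into a Stein $\R^4$]
{Embedding all Riemann surfaces into a Stein $\R^4$ with interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Stein structure on $\R^4$ in which every open Riemann
surface embeds properly, with interpolation on a prescribed discrete
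set. The structure is induced by an immersion into $\C^2$ and is
standard on any given ball. The embedding problem for $\C^2$ itself
remains open.
\end{abstract}
\maketitle

\section{Introduction}

By theorems of Eliashberg and Gromov \cite{EG} and Sch\"urmann
\cite{Sch}, the space $\C^{[3n/2]+1}$ contains a closed copy of each
Stein manifold of dimension $n\ge2$. Versions with interpolation are
given in \cite{FIKP}. For $n=1$ the same formula gives $\C^2$. The
conjecture that every open Riemann surface embeds properly there
\cite{Fo,BN} is open, even for planar domains and for bordered
surfaces.

The positive results concern special surfaces. Kutzschebauch, L\o w
and Wold \cite{KLW} treated, with interpolation, finitely connected
planar domains, many domains in tori and some further classes. Later
work added bordered surfaces whose closure embeds \cite{FW1}, circled
domains \cite{FW2} and complements of certain Cantor sets
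\cite{AF,DW}.

The theorems that apply to all open Riemann surfaces give something
up. Alarc\'on and L\'opez \cite{AL}, extending \cite{CF}, change the
complex structure of the surface. Andrist and Wold \cite{AW} keep it
and map into Stein manifolds with the density property, but in
dimension two they obtain only immersions. In \cite{R,GKW} the target
depends on the surface. Here the surface keeps its complex structure
and the target is $\R^4$. We change only the complex structure of the
target, and a single change serves for all surfaces.

Let $B$ be a discrete subset of a complex manifold $Y$. We say that a
Riemann surface $X$ \emph{embeds into $Y$ with interpolation on $B$}
if every injective map from a discrete subset of $X$ to $B$ extends
to a proper holomorphic embedding $X\emb Y$.

\begin{theorem}\label{Main}
Let $W\subset\C^2=\R^4$ be a closed ball, let $B$ be an infinite
discrete set disjoint from $W$, and let $\e>0$. There is a local
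diffeomorphism $\pi\colon\R^4\to\C^2$, equal to the identity on $W$,
such that the complex structure $J$ pulled back by $\pi$ has the
following properties:
\begin{itemize}
\item[(1)] The surface $Y=(\R^4,J)$ is Stein.
\item[(2)] Every open Riemann surface embeds into $Y$ with
interpolation on $B$.
\item[(3)] For the pulled back Euclidean metric,
$\vol(Y\setminus W)<\e$.
\end{itemize}
\end{theorem}

To our knowledge, no contractible Stein surface was known to contain
all open Riemann surfaces. The theorem exhibits the standard structure
of $\C^2$ as a limit, on compact sets, of Stein structures for which
the conjecture is true. In particular, being Stein, diffeomorphic to
$\R^4$ and spread over $\C^2$ puts no restriction on the conformal
types of closed curves. The ball can be replaced by any compact
strongly pseudoconvex Riemann domain (Theorem \ref{gen}).

Theorem \ref{Main} does not settle the conjecture. We cannot make
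$\pi$ injective. By (3), $Y$ carries a nowhere vanishing square
integrable holomorphic $2$-form, so it contains no open copy of
$\C^2$. The interpolation is also weaker than in \cite{KLW}, because
the target points lie in a set which is fixed before $J$ is chosen.

The proof uses no automorphisms. We build $Y$ from an increasing
sequence of strongly pseudoconvex balls. A curve that runs through the
boundary of such a ball can be continued in any prescribed way, if the
continuation is put on a new sheet over $\C^2$ and surrounded by a
thin tube. The tube adds only $1$-handles, which we cancel by
$2$-handles. Only countably many tubes can be attached, while there
is a continuum of Riemann surfaces. We therefore grow a countable tree
of curves, and obtain a given surface, with its exact complex
structure, as the limit along a branch. Theorem \ref{formalized}
isolates this last step.

The $2$-handles come from Eliashberg's construction of Stein manifolds
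\cite{E,CE}. Using it to solve a mapping problem after a change of
Stein structure is an idea of Forstneri\v c and Slapar \cite{FS}, who
change the structure of the source. Adding a small logarithmic term to
a defining function is a classical way to obtain thin pseudoconvex
tubes.

\section{Proof of Theorem \ref{Main}}

Open Riemann surfaces are connected, and discrete sets are closed. We
write $\Delta_r=\{|w|<r\}\subset\C$ and $\Delta=\Delta_1$. A
\emph{Riemann domain} is a connected Hausdorff complex surface with a
local biholomorphism to $\C^2$, always denoted by $\pi$. It carries
the pulled back Euclidean metric.

A compact subset of an open Riemann surface is \emph{Runge} if its
complement has no relatively compact component. An open subset is
Runge if its complement has no compact component. A Runge compact set
has a basis of Runge open neighbourhoods, and a Runge subset of a
Runge open subset is Runge. If $P$ is a Runge compact set and $v$ is
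smooth and subharmonic near $P$, then $\{z\in P: v(z)\le t\}$ is Runge
by the maximum principle.

\begin{definition}
A \emph{block} is a compact connected domain $W$ with smooth strongly
pseudoconvex boundary in a Riemann domain. Only the germ of the
ambient domain along $W$ matters. An \emph{enlargement} of $W$ is a
block $W'$ whose ambient domain contains a neighbourhood of $W$, with
the same projection, and such that $W\subset\Int W'$. It is
\emph{trivial} if $W'\setminus\Int W$ is diffeomorphic to
$\partial W\times[0,1]$.
\end{definition}

Since $|\pi|^2$ is strictly plurisubharmonic, we can write
$W=\{\rho\le0\}$ with $\rho$ strictly plurisubharmonic near $W$ and
$d\rho\ne0$ on $\partial W$. Thus $\Int W$ is Stein and $\partial W$
is connected. For small $t>0$ the set $W^t=\{\rho\le t\}$ is a trivial
enlargement of $W$.

New sheets will be added as follows. Let $T$ be a Riemann domain, and
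let $\widetilde\Psi$ be an injective holomorphic map, commuting with
the projections, from an open subset of $T$ to the ambient domain of
$W$. Suppose that
\begin{equation}\label{glue}
\{\rho\circ\widetilde\Psi\le\eta\}\ \text{ is closed in }T.
\end{equation}
Glue $T$ to $\{\rho<\eta\}$ by $\widetilde\Psi$ along
$\{\rho\circ\widetilde\Psi<\eta\}$. By \eqref{glue} the gluing map has
a closed graph, so the result is Hausdorff. The same applies when $T$
has several components.

\begin{definition}
Let $N$ be an open Riemann surface. A \emph{crossing curve} of $W$,
\emph{modelled on $N$}, is an injective holomorphic immersion $f$ from
an open subset of $N$ to the ambient domain of $W$ such that
$f^{-1}(W)$ is compact and Runge in $N$. We restrict $f$ freely to
smaller neighbourhoods of $f^{-1}(W)$. The curve \emph{persists} in an
enlargement $W'$ if one of its restrictions is a crossing curve of
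$W'$. Two crossing curves are \emph{disjoint} if their images do not
meet in $W$. In that case we always restrict them so that the images
do not meet at all.
\end{definition}

A crossing curve persists in $W^t$ for all small $t>0$. Indeed, take a
Runge compact neighbourhood $P$ of $f^{-1}(W)$ in the domain of $f$,
restrict $f$ to $\Int P$, and let $t<\min_{\partial P}\rho\circ f$.

\begin{lemma}\label{disc}
Given finitely many crossing curves of $W$, there are arbitrarily
small $t>0$ and crossing curves $\delta$ of $W^t$, modelled on
$\Delta$, such that $\delta(0)\in W^t$ and $\delta$ misses both $W$
and the given curves.
\end{lemma}

\begin{proof}
Choose $q\in\partial W$ on none of the curves, and holomorphic
coordinates near $q$ in which $\rho$ is strictly convex. For
$b\notin W$ close to $q$, let $\delta$ parametrize a disc of fixed
small radius, centred at $b$, in the complex tangent line to the level
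set of $\rho$. Then $\rho(\delta(z))\ge\rho(b)+c|z|^2$ with $c>0$
independent of $b$. Take $t=2\rho(b)$.
\end{proof}

We need the following form of Eliashberg's handle theorem (see
\cite{E}, \cite[Chapter 8]{CE} and \cite{FK}). \emph{Let $W$ be a
compact strongly pseudoconvex domain in a complex surface, and let $D$
be a smooth closed totally real disc with $D\cap W=\partial D$. Assume
that $D$ is transverse to $\partial W$ and that
$iT_pD\subset T_p\partial W$ for $p\in\partial D$. For every
neighbourhood $V$ of $D$ there is a compact strongly pseudoconvex
domain which contains $W\cup D$, lies in $W\cup V$, and is obtained
from $W$ by attaching a $2$-handle with core $D$.}

\begin{lemma}\label{cancel}
Let $W'$ be an enlargement of $W$ obtained by attaching handles of
index $0$ and $1$. Given finitely many crossing curves of $W'$ and
$\e>0$, there is an enlargement $W''$ of $W'$ in which these curves
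persist, such that $\vol(W''\setminus W')<\e$ and $W''$ is a trivial
enlargement of $W$.
\end{lemma}

\begin{proof}
By Sard's theorem we may enlarge $W'$ slightly so that the curves meet
$\partial W'$ transversally, in a finite union $\Gamma$ of circles.
Since $W'$ is connected, the $0$-handles cancel against $1$-handles,
and we may assume that there are none. Since $\partial W$ is
connected, there are disjoint knots $\Lambda_1,\dots,\Lambda_m$ in
$\partial W'\setminus\Gamma$ such that $\Lambda_j$ crosses the belt
sphere of the $j$th handle once, transversally, and misses the other
belt spheres. Attaching $2$-handles along this link or an isotopic
one, with any framings, cancels all the $1$-handles
\cite[Section 4.2]{GS}.

Make the link Legendrian by a $\mathcal C^0$-small isotopy. Let $n$ be
the outward unit normal of $\partial W'$. The function
$\det_\C(d\pi(\dot\Lambda_j),d\pi(n))$ has no zeros on $\Lambda_j$,
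and its winding number is the rotation number of $\Lambda_j$ in the
induced trivialization of the contact structure. A small zigzag
changes this number by $1$ or $-1$, as we choose
\cite[Section 11.1]{GS}. So we can make it zero without changing the
smooth isotopy class or meeting $\Gamma$.

Short normal segments issuing from $\Lambda_j$ form a totally real
annulus. Regard it as a collar of the boundary in a closed disc $D_j$.
Its projection to $\C^2$ is a totally real immersion of the collar.
As the winding number vanishes, the complexified differential extends
from the collar to a map $D_j\to GL_2(\C)$. By Gromov's $h$-principle
for totally real immersions, in its relative form
\cite[Chapter 19]{EM}, the immersion extends from a smaller collar to
a totally real immersion $D_j\to\C^2$.

Thicken it to a local diffeomorphism from
$T_j=\widehat D_j\times\Delta_r$ to $\C^2$, where $\widehat D_j$ is a
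slightly larger open disc. This makes $T_j$ a Riemann domain. Over the
collar the map lifts to an embedding into the ambient domain of $W'$.
With $\eta$ and then $r$ small, \eqref{glue} holds for the defining
function of $W'$. Gluing in the $T_j$ gives a Riemann domain in which
the $D_j$ are disjoint embedded discs attached to $W'$. They satisfy
the hypotheses of the handle theorem, and they miss the given curves.
Apply that theorem with neighbourhoods $V$ which have small volume and
miss the curves. The preimage of $W''$ under each curve is then the
same as that of $W'$.
\end{proof}

\begin{lemma}\label{inductivestep}
Let $f_1,\dots,f_l$ and $\phi$ be crossing curves of a block $W$, with
$\phi$ modelled on $N$. Let $S\subset\phi^{-1}(W)$ be finite and
nonempty, let $E\subset N$ and $C\subset\Int W$ be compact, and let
$\e>0$. There are a trivial enlargement $W'$ of $W$ in which
$f_1,\dots,f_l$ persist, and a crossing curve $f$ of $W'$ modelled on
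$N$, such that:
\begin{itemize}
\item[(i)] $\vol(W'\setminus W)<\e$;
\item[(ii)] $E\cup\phi^{-1}(W)\subset f^{-1}(W')$ and
$f^{-1}(C)\subset\phi^{-1}(W)$;
\item[(iii)] $f=\phi$ on $S$, and on $\phi^{-1}(W)$ the distance in
$W'$ between $f$ and $\phi$ is less than $\e$;
\item[(iv)] $f$ is disjoint from each $f_j$ that is disjoint from
$\phi$.
\end{itemize}
\end{lemma}

\begin{remark}
In the application $\phi$ is a union of reparametrized copies of some
of the $f_j$. It is essential that these persist, and are not absorbed
by the tube around $f$. This allows one curve to be continued later in
infinitely many other ways.
\end{remark}

\begin{proof}[Proof of Lemma \ref{inductivestep}]
\emph{Step 1: moving the curve off the others.}
Choose $t>0$ so small that all the curves persist in $W^{6t}$, that
$d\rho\neq0$ on $W^{6t}\setminus\Int W$, and that this shell has
volume less than $\e/3$. Put $P=\phi^{-1}(W^{6t})$.

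Consider the holomorphic maps $g\colon N\to\C^2$ with
$g=\pi\circ\phi$ on $S$. They form a complete metric space. A generic
$g$ is an immersion, and it maps a fixed countable dense subset of
$N\setminus S$ into the complement of the images of the maps
$\pi\circ f_j$. By Runge's theorem such a $g$ can be taken as close as
we like to $\pi\circ\phi$ near $P$. It then lifts near $P$ to an
injective immersion $f$ close to $\phi$. We require that
$|\rho\circ f-\rho\circ\phi|<t$ on $P$, and restrict $f$ to
$$
U=\{z\in P:\rho(f(z))<4t\}\Subset\Int P.
$$
This restriction maps properly into $\{\rho<4t\}$. If the
approximation is close enough, it satisfies (iii), (iv) and the second
inclusion in (ii).

The points of $U$ that $f$ maps into one of the curves $f_j$ form an
analytic set without interior, hence a discrete set. Choose a regular
value $t_1\in(2t,3t)$ of $\rho\circ f$ which is not taken on this set.
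From now on we write $W$ for $W^{t_1}$ and $\rho$ for $\rho-t_1$, and
we put $v=\rho\circ f$. Note that $v<0$ on the set $\phi^{-1}(W)$ of
the statement. For small $\eta>0$, the set $\{v\le7\eta\}$ is compact
in $U$. Moreover, on $\{-\eta\le v\le7\eta\}$ the function $v$ has no
critical points and $f$ meets none of the $f_j$.

\smallskip
\emph{Step 2: the new sheet.}
The set $\{v\le6\eta\}$ is Runge in $N$. Hence $v$ extends from it to
a smooth strictly subharmonic exhaustion function $u$ on $N$, with
$u>6\eta$ outside this set. (Add to a cut-off of $v$ a large multiple
of a suitable subharmonic exhaustion vanishing near the set, provided
by \cite[Theorem 5.1.6]{H}.) We may assume that the critical points of
$u$ in $\{u>6\eta\}$ are nondegenerate. Their indices are $0$ or $1$.
Choose $c>6\eta$ so that $E\cup\{v\le0\}$ lies in one component of
$\{u<c\}$.

Since $N$ is Stein and its holomorphic line bundles are trivial, there
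is a holomorphic map $\nu\colon N\to\C^2$ nowhere tangent to $g$. Put
$$
T=\{u<c+1\}\times\Delta_r,\qquad \Psi(z,w)=g(z)+w\,\nu(z).
$$
For small $r$ the map $\Psi$ is locally biholomorphic near
$\overline T$. On $\{u<6\eta\}\times\Delta_r$ it lifts to an injective
map $\widetilde\Psi$ with $\widetilde\Psi(z,0)=f(z)$.

Choose smooth functions $\chi,\chi_1\colon\R\to[0,1]$ such that
$\chi=1$ on $(-\infty,4\eta]$, $\chi=0$ on $[5\eta,\infty)$,
$\chi_1=0$ on $(-\infty,3\eta]$ and $\chi_1=1$ on $[4\eta,\infty)$.
For $A>0$ define
$$
\sigma(z,w)=u(z)+\chi(u(z))\bigl(\rho(\widetilde\Psi(z,w))-v(z)\bigr)
+A\chi_1(u(z))|w|^2 .
$$
Consider the Levi form of $\sigma$ at a point $(z,0)$. If
$u(z)\le4\eta$, it is the Levi form of $\rho\circ\widetilde\Psi$ plus
a nonnegative term. If $u(z)\ge4\eta$, its $z\bar z$ entry is
$u_{z\bar z}>0$, its mixed entry does not depend on $A$, and its
$w\bar w$ entry is $A+O(1)$. So for large $A$ it is positive definite
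whenever $u(z)\le c+1$. Fix such an $A$, and decrease $r$ so that:
\begin{itemize}
\item[(a)] $\sigma$ is strictly plurisubharmonic near $\overline T$,
and $T$ has volume less than $\e/3$;
\item[(b)] $|\sigma-u|<\eta/2$ on $T$, and
$|\rho\circ\widetilde\Psi-u|<\eta/2$ where $u<6\eta$;
\item[(c)] $d_z\sigma\ne0$ where $-\eta\le u\le6\eta$;
\item[(d)] the image of $\widetilde\Psi$ meets the curves $f_j$ only
in $\{\rho<0\}$.
\end{itemize}
By (b), condition \eqref{glue} holds at the level $2\eta$. Glue $T$ to
$\{\rho<2\eta\}$ and call the result $Z$. On the overlap we have
$u<3\eta$, so $\sigma=\rho$ there. We use $\sigma$ to extend $\rho$ to
a strictly plurisubharmonic function on $Z$. By (b) the set
$\{\rho\le0\}$ is still $W$. The formula $f(z)=(z,0)$ extends $f$ from
$\{u<2\eta\}$ to an injective immersion of $\{u<c+1\}$ into $Z$. We
restrict the $f_j$ to $\{\rho\circ f_j<2\eta\}$. The added part of $f$
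lies on the new sheet, so it meets none of them.

\smallskip
\emph{Step 3: the pseudoconvex tube.}
Let $\theta(w)$ be a smooth nonincreasing function of $|w|$, equal to
$1$ for $|w|\le r/2$ and to $0$ for $|w|\ge3r/4$. For
$\kappa,\gamma>0$ put
$$
\mu(w)=\kappa\,\theta(w)\log\frac{r^2+\gamma}{|w|^2+\gamma}.
$$
This function is nonnegative and nonincreasing in $|w|$. It is
superharmonic for $|w|\le r/2$. Elsewhere its second derivatives are
$O(\kappa)$, uniformly in $\gamma$. Choose $\kappa$ so small that
$\sigma-\mu$ is strictly plurisubharmonic on $T$ for all $\gamma$, and
then choose $\gamma$ so that $\mu(0)=c$. The set
$\{u<c+1\}\times\overline\Delta_{3r/4}$ is closed in $Z$, so $\mu$
extends by zero to a smooth function on $Z$.

Take $0<\beta<\min(\eta,1)$ such that $c+\beta$ is a regular value of
$u$. Let
$$
\widetilde W=\{\rho-\mu-\beta\le0\}\subset Z .
$$
The defining function is strictly plurisubharmonic. The set
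$\widetilde W$ is the union of $W^\beta$ and a compact subset of
$\{u\le c+\beta\}\times\overline\Delta_{3r/4}$, so it is compact. We
have
$$
f^{-1}(\widetilde W)=\{u\le c+\beta\},\qquad
f_j^{-1}(\widetilde W)=f_j^{-1}(W^\beta),
$$
the second equality by (d). These sets are compact and Runge.

To find the topology of $\widetilde W$, use the function
$\tau=\rho/(\mu+\beta)$. It satisfies $W=\{\tau\le0\}$ and
$\widetilde W=\{\tau\le1\}$. Consider a critical point with
$0\le\tau\le1$. It lies in $T$, because $d\rho\ne0$ on
$W^\beta\setminus\Int W$. There $d_z\sigma=0$, so (b) and (c) give
$u>6\eta$. In that region
$$
\tau(z,w)=\frac{u(z)+A|w|^2}{\mu(w)+\beta},
$$
whose radial derivative in $w$ is positive for $w\ne0$. Hence the
critical point is $(z,0)$ with $du(z)=0$ and $u(z)<c+\beta$. The
Hessian there is the direct sum of a positive multiple of the Hessian
of $u$ and a positive definite form in $w$. So $0$ and $1$ are regular
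values of $\tau$, and the critical points between them are
nondegenerate of index $0$ or $1$.

The component of $\widetilde W$ containing $W$ is therefore a block
obtained from $W$ by attaching $0$- and $1$-handles. Its preimage
under $f$ is a union of components of $\{u\le c+\beta\}$. This set is
Runge, and it contains $E\cup\{v\le0\}$ by the choice of $c$. Apply
Lemma \ref{cancel} to this block and the curves $f,f_1,\dots,f_l$,
with $\e/3$ in place of $\e$. The resulting block is the required
$W'$.
\end{proof}

The next lemma provides countably many models for the compact parts of
all open Riemann surfaces. The maps in it are exactly holomorphic,
which is why no complex structure is lost in the limit.

\begin{lemma}\label{models}
There is a countable family $\cN$ of open Riemann surfaces, each with
a countable subset $Q_N\subset N$, with the following property. Let
$M$ be a connected Runge compact set in an open Riemann surface $X$,
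let $V$ be a neighbourhood of $M$, and let $A\subset M$ be finite.
Then there are $N\in\cN$ and an injective holomorphic map
$h\colon N\to X$ such that $h(N)$ is Runge,
$M\subset h(N)\Subset V$ and $A\subset h(Q_N)$.
\end{lemma}

\begin{proof}
We may assume that $V$ is open, Runge and relatively compact. By
Gunning and Narasimhan \cite{GN}, there is a holomorphic function on
$X$ without critical points. A small perturbation gives a function
$\zeta$ which is noncritical near $\overline V$ and satisfies
$\zeta(A)\subset\Q(i)$.

Divide $\C$ into the closed dyadic squares of side $2^{-n}$. For large
$n$ these lift under $\zeta$ to a tiling of a neighbourhood of
$\overline V$ by small squares. The tiles meeting $M$ form a compact
neighbourhood of $M$ in $V$. Add the relatively compact components of
its complement. Since $V$ is Runge, the result is a finite union of
tiles contained in $V$, and it is Runge. Let $N$ be the component of
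its interior that contains $M$. Then $N$ is Runge as well. Let $h$ be
the inclusion and put $Q_N=N\cap\zeta^{-1}(\Q(i))$.

Up to isomorphism, $(N,\zeta)$ is determined by a finite list of
dyadic squares and the pairs of edges along which they are glued.
There are only countably many such data.
\end{proof}

Let $Y$ be a connected complex manifold with a complete Riemannian
distance $d$. A \emph{marked curve} in $Y$ is a triple $(N,S,f)$,
where $N$ is an open Riemann surface, $f$ is a proper holomorphic
embedding of an open subset $D_f\subset N$ into $Y$, and
$S\subset D_f$ is finite and nonempty. Two maps $f,\phi$ from open
subsets of the same surface to $Y$ are \emph{$\e$-close over}
$C\subset Y$ if both are defined on $f^{-1}(C)\cup\phi^{-1}(C)$ and
$d(f,\phi)<\e$ there.

\begin{definition}\label{saturated}
Let $B\subset Y$ be infinite and discrete. A family $\cF$ of marked
curves is \emph{saturated} for $B$ if the following two conditions
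hold.

First, $\cF$ contains \emph{discs} $(\Delta,\{0\},\delta_b)$,
$b\in B$, with $\delta_b(0)=b$. They are pairwise disjoint, and each
compact set meets only finitely many of them.

Second, let $(N_j,S_j,f_j)$, $j=1,\dots,m$, be pairwise disjoint
members of $\cF$, and let $N\in\cN$. Let
$\iota\colon\bigsqcup N_j\to N$ be an injective holomorphic map with
Runge image such that $S=\iota(\bigsqcup S_j)\subset Q_N$. Put
$\phi=(\bigsqcup f_j)\circ\iota^{-1}$. Then for all compact sets
$E\subset N$ and $C\subset Y$ and all $\e>0$ there is
$(N,S,f)\in\cF$ such that:
\begin{itemize}
\item[(1)] $E\subset D_f$, and $f=\phi$ on $S$;
\item[(2)] $f$ and $\phi$ are $\e$-close over $C$;
\item[(3)] $f$ misses every disc $\delta_b$ that $\phi$ misses.
\end{itemize}
\end{definition}

\begin{theorem}\label{formalized}
If $Y$ has a family of marked curves which is saturated for $B$, then
every open Riemann surface embeds into $Y$ with interpolation on $B$.
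\end{theorem}

\begin{proof}
Let $A\subset X$ be discrete and let $\alpha\colon A\to B$ be
injective. We may assume that $A$ is nonempty. Let $\varrho$ be the
distance from a fixed point of $Y$. We construct an exhaustion $M_i$
of $X$ by connected Runge compact sets, members $(N_i,S_i,f_i)$ of
$\cF$, and injective holomorphic maps $h_i\colon N_i\to X$. With
$F_i=f_i\circ h_i^{-1}$ and $X_i=h_i(D_{f_i})$, they will satisfy:
\begin{itemize}
\item[(i)] $h_i(N_i)$ is Runge, and
$M_i\subset X_i\subset h_i(N_i)\Subset\Int M_{i+1}$;
\item[(ii)] $A\cap\overline{h_i(N_i)}=A\cap M_i=h_i(S_i)$, and
$F_i=\alpha$ on this set;
\item[(iii)] $F_i$ misses $\delta_{\alpha(a)}$ for all
$a\in A\setminus M_i$.
\end{itemize}

For $i=0$ all these objects are empty. Assume that step $i$ is done.
Choose a large connected Runge compact set $M_{i+1}$ which meets $A$
and contains $\overline{h_i(N_i)}$ in its interior. Apply Lemma
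\ref{models} to $M_{i+1}$, the set $A\cap M_{i+1}$, and a
neighbourhood containing no further point of $A$. This gives
$N_{i+1}\in\cN$ and $h_{i+1}$.

By (ii), the points $a\in A\cap(M_{i+1}\setminus M_i)$ lie outside
$\overline{h_i(N_i)}$. For each of them, map $\Delta$
biholomorphically onto a small coordinate disc centred at $a$. Choose
these discs with disjoint closures in
$h_{i+1}(N_{i+1})\setminus\overline{h_i(N_i)}$. Together with $h_i$
they define an injective holomorphic map $\iota_0$ from
$N_i\sqcup\bigsqcup_a\Delta$ to $X$ with Runge image. By (iii), the
curves $f_i$ and $\delta_{\alpha(a)}$ are pairwise disjoint. Put
$$
G_i=\Bigl(f_i\sqcup\bigsqcup_a\delta_{\alpha(a)}\Bigr)\circ\iota_0^{-1}.
$$
So $G_i$ is $F_i$ together with the new discs.

Apply Definition \ref{saturated} to these curves, with
$\iota=h_{i+1}^{-1}\circ\iota_0$, $E=h_{i+1}^{-1}(M_{i+1})$, a number
$\e_i>0$, and
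$$
C_i=F_i(M_i)\cup\{\varrho\le i\}.
$$
We obtain $(N_{i+1},S_{i+1},f_{i+1})$. Conditions (i)--(iii) carry
over, and $F_{i+1}$ and $G_i$ are $\e_i$-close over $C_i$. We take
$\e_0<1/2$ and $\e_i<\e_{i-1}/2$. For $i\ge1$ we also take $\e_i$ so
small that any holomorphic map within $2\e_i$ of $F_i$ on $M_i$ is an
injective immersion on $M_{i-1}$.

Since $d(F_{i+1},F_i)<\e_i$ on $M_i$, the maps $F_i$ converge on
compact sets to an injective holomorphic immersion $F\colon X\to Y$.
By (ii), $F=\alpha$ on $A$.

It remains to show that $F$ is proper. Fix $R>0$. Each disc is added
at most once, because $\alpha$ is injective. So there is $i_0>R+1$
such that, for $i\ge i_0$, the new discs in $G_i$ miss
$\{\varrho\le R+1\}$. Suppose that $\varrho(F(x))<R$. Then for all
large $i$,
\begin{equation}\label{down}
x\in X_i\quad\text{and}\quad
\varrho(F_i(x))<R+\sum_{j\ge i}\e_j .
\end{equation}
If \eqref{down} holds for $i+1$ and $i\ge i_0$, then
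$F_{i+1}(x)\in C_i$. Hence $G_i(x)$ is defined and
$\varrho(G_i(x))<R+\sum_{j\ge i}\e_j<R+1$. The point $x$ cannot belong
to a new disc, so \eqref{down} holds for $i$. By downward induction
$x\in X_{i_0}$, and this set is relatively compact in $X$.
\end{proof}

\begin{theorem}\label{gen}
Let $W$ be a block and $\e>0$. There are a Stein Riemann domain $Y$
containing a neighbourhood of $W$, and an infinite discrete set
$B\subset Y\setminus W$, such that $Y\setminus\Int W$ is diffeomorphic
to $\partial W\times[0,\infty)$, $\vol(Y\setminus W)<\e$, and every
open Riemann surface embeds into $Y$ with interpolation on $B$.
\end{theorem}

\begin{proof}
We construct successive trivial enlargements
$W=W_0\subset W_1\subset\cdots$ and a growing finite list of crossing
curves. Each curve comes with its model $N$ and a nonempty finite set
$S$ of points mapped into the current block. Once listed, a curve will
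persist in all later blocks. Curves which are disjoint at one stage
then remain disjoint.

For each $N\in\cN$ fix an exhaustion by compact sets $E_n(N)$. Suppose
we are given pairwise disjoint listed curves $(N_j,S_j,f_j)$,
$j=1,\dots,m$, a model $N\in\cN$, and a map $\bigsqcup S_j\to Q_N$.
The injective holomorphic maps $\iota\colon\bigsqcup N_j\to N$ which
extend it and have Runge image form a separable metrizable space in
the compact-open topology. Fix a countable dense subset and call its
elements \emph{admissible}. A \emph{task} consists of such curves
$f_1,\dots,f_m$, a model $N$, an admissible $\iota$, and an integer
$n\ge1$.

At stage $k$ we first apply Lemma \ref{disc} to $W_{k-1}$ and all the
listed curves. This gives a block $W_{k-1}^t$ and a new curve
$(\Delta,\{0\},\delta_k)$, which we add to the list. It misses
$W_{k-1}$ and all the earlier curves. Put $b_k=\delta_k(0)$.

Next we carry out one task with $n<k$, if there is one. The map
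$\phi=(\bigsqcup f_j)\circ\iota^{-1}$ is a crossing curve modelled on
$N$, because the $f_j$ are disjoint and $\iota$ has Runge image. Apply
Lemma \ref{inductivestep} to $W_{k-1}^t$, all the listed curves and
$\phi$, with
$$
S=\iota\bigl(\textstyle\bigsqcup S_j\bigr),\qquad E=E_n(N),\qquad C=W_n,
$$
and with a tolerance less than $1/n$. Let $W_k$ be the resulting block
and add $(N,S,f)$ to the list. If there is no task, put
$W_k=W_{k-1}^t$. In either case we arrange that
$\vol(W_k\setminus W_{k-1})<2^{-k}\e$. Each stage creates only
countably many new tasks, so a diagonal enumeration ensures that every
task is eventually carried out.

Let $Y=\bigcup W_k$. An increasing union of Stein Riemann domains is
pseudoconvex, and hence Stein by Oka's theorem \cite[Section 5.4]{H}.
The claims on the volume and the diffeomorphism type are clear. The
set $B=\{b_k\}$ is discrete, since $b_k\notin W_{k-1}$.

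For a listed curve $f$, the compact sets $f^{-1}(W_k)$ are each
contained in the interior of the next. On their union $D_f$, the map
$f$ is a proper holomorphic embedding into $Y$. So the list gives a
family $\cF$ of marked curves. By Theorem \ref{formalized}, it
suffices to check that $\cF$ is saturated for $B$.

The discs $\delta_k$ have the required properties. For the second
condition, assume first that $\iota$ is admissible, and let $f$ be the
curve produced by the corresponding task for a large $n$. Conditions
(1) and (2) follow from Lemma \ref{inductivestep}(ii) and (iii). Here
we use that $d$ and the pulled back Euclidean distance are uniformly
equivalent near the compact set $C$. Condition (3) follows from Lemma
\ref{inductivestep}(iv) for discs listed before $f$. The later discs
miss $f$ by construction.

For a general $\iota$, choose admissible maps $\iota_\nu\to\iota$
which agree with $\iota$ on the marked points. The maps
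$\phi_\nu=(\bigsqcup f_j)\circ\iota_\nu^{-1}$ have the same image as
$\phi$ and the same values on $S$. By Hurwitz's theorem,
$\iota_\nu^{-1}$ is eventually defined on any compact subset of the
image of $\iota$, and converges there to $\iota^{-1}$. We may assume
that the given tolerance $\e'$ is less than $1$. Let $C'$ be the
closed $1$-neighbourhood of $C$. As the $f_j$ are proper, $\phi_\nu$
and $\phi$ are $\e'/2$-close over $C'$ for large $\nu$. Choose $f$ for
the admissible map $\iota_\nu$, with $C'$ and $\e'/2$. Then $f$ and
$\phi$ are $\e'$-close over $C$, and (1) and (3) hold as before.
\end{proof}

\smallskip
\noindent\emph{Proof of Theorem \ref{Main}.}
Apply Theorem \ref{gen} to the ball $W$, and denote the resulting
discrete set by $B'$. Since $Y\setminus\Int W$ is diffeomorphic to
$S^3\times[0,\infty)$, there is a diffeomorphism
$\Phi\colon\R^4\to Y$ which is the identity near $W$.

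Any two infinite discrete sets in $\R^4$ that miss $W$ are related by
a diffeomorphism fixing $W$ pointwise. To see this we may assume,
passing through a third set, that they are disjoint. Enumerate them,
and join corresponding points by pairwise disjoint arcs in
$\R^4\setminus W$ that tend to infinity. This is possible by general
position. Then push each point along its arc, inside disjoint
neighbourhoods of the arcs.

We may therefore assume that $\Phi(B)=B'$. The composition of $\Phi$
with the projection $Y\to\C^2$ is the required map.\qed

\end{document}
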